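\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Stable Asymmetric Rotation of Any Number of Co-rotating Vortices\\ in Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetry breaking in the particle model of $N$ co-rotating vortices in a harmonically trapped Bose-Einstein condensate, for arbitrary $N$ and coupling $c$. We prove that energetically stable states in which one vortex detaches from the rest, and carries an arbitrarily large share of the angular momentum, exist if and only if $c<2/[(N-1)(N-2)]$. Below this threshold they are ground states. Above it, we construct for $N\le10$ detached states that are spectrally stable without minimizing the energy. For many vortices the detachment is a first-order transition, which we locate exactly. We also classify the bifurcation that destabilizes the regular polygon. It is supercritical for the square, pentagon and hexagon when $c<2$, $4/5$ and $19$, respectively, subcritical beyond these values, and never a pitchfork for the triangle.
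\end{abstract}

\maketitle

{\it Introduction.}
Atomic Bose-Einstein condensates (BECs) make it possible to prepare a handful of quantized vortices and to follow each of them in time~\cite{Fetter,Freilich}. Their motion is well described by a particle model, in which every vortex precesses about the trap center and is advected by the others~\cite{Middelkamp}. For $N=2$, $3$ and $4$ vortices of equal charge, Navarro {\it et al.}~\cite{Navarro} found in this model, and supported by experiment, that the regular polygon loses stability as the angular momentum grows and that stable asymmetric states appear.

Later analytical work has mostly concerned vortex pairs~\cite{Murray,KP} and symmetric states. The latter include rings and the continuum limit of large clusters~\cite{KKC,KA}. The closest study of asymmetric states is that of Zampetaki {\it et al.}~\cite{Zampetaki}, who applied Monte Carlo and continuation methods to $N\le5$ at the single coupling $c=0.1$. At their largest angular momenta, the ground state has one vortex standing apart from the others. To our knowledge, it has remained open whether stable asymmetric states exist for every $N$, and how they depend on $c$.

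Here we show that stable states with one such {\it detached} vortex exist for every $N$, and that they obey a sharp threshold. The control parameter is
\begin{equation}
\gamma=\tfrac12\,c\,(N-1)(N-2).
\label{gamma}
\end{equation}
A vortex can detach completely, with the state remaining an energy minimum, precisely when $\gamma<1$.

We first settle the nature of the polygon's bifurcation. We then prove the threshold, identify a different mechanism of stability above it, and solve the many-vortex limit. All results are analytical and refer to the particle model. The longer computations are given in the Supplemental Material.

{\it Theoretical Analysis.}
Let $z_0,\dots,z_n$, with $n=N-1$, be the complex vortex positions in units of the Thomas-Fermi radius. Put $s_j=|z_j|^2<1$ and $t_j=s_j/(1-s_j)$. The model of Ref.~\cite{Navarro} is $\dot z_j=-i\,\partial E/\partial\bar z_j$, where
\begin{equation}
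E=\sum_j\ln(1-s_j)+cW,\quad W=-\sum_{j<k}\ln|z_j-z_k|^2,
\label{E}
\end{equation}
and $c>0$. The energy $E$ is twice the Hamiltonian used there. Both $E$ and the angular momentum $L=\sum_j s_j$ are conserved.

States rotating rigidly at frequency $\omega=1+\nu$ are the critical points of $E+\omega L$:
\begin{equation}
(\nu-t_j)\bar z_j=c\sum_{k\ne j}\frac1{z_j-z_k}.
\label{RE}
\end{equation}
Summing over $j$, with weights $1$ and $z_j$, gives
\begin{equation}
\sum_j(\nu-t_j)z_j=0,\qquad \sum_j(\nu-t_j)s_j=c\binom N2 .
\label{sums}
\end{equation}

We call a state {\it energetically stable} if it is a local minimum of $E$ at fixed $L$. Such a state is also {\it spectrally stable}, i.e., it has no exponentially growing mode, because its linearization conserves a semidefinite Hamiltonian. Global minima, or ground states, exist for $0<L<1$. They form a compact set, which is Lyapunov stable since $E$ and $L$ are conserved.

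We begin with the regular polygon, for which $s_j=s=L/N$ and $t_j=t$. Perturb $s_j$ to $s(1+x_j)$ at fixed $L$, and the angles by $\varphi_j$. The identity $\sum_{d=1}^{N-1}\sin^2(\pi md/N)/\sin^2(\pi d/N)=m(N-m)$ gives the quadratic part of the energy in discrete Fourier modes:
\begin{equation}
\frac{E_2}{N}=\frac12\sum_{m=1}^{N-1}\left[(c\kappa_m-t^2)|\hat x_m|^2+c\,m(N-m)|\hat\varphi_m|^2\right],
\label{E2}
\end{equation}
with $\kappa_m=(N-1)/2-m(N-m)/4$. This reproduces the known thresholds~\cite{Navarro,Zampetaki,KKC,KA}. Stability is lost at $t^2=c/2$ for $N=3,4,5$ and at $t^2=c/4$ for $N=2,6$. For $N\ge7$ the polygon is never stable.

Near the threshold we minimize over the noncritical modes, on which $E_2$ is positive. This leaves an energy per vortex $g(A)$, where the critical amplitude $A$ is real for even $N$ and complex for odd $N$. Local minima of $g$ correspond exactly to energetically stable states near the polygon. As for other vortex rings~\cite{MT}, dihedral symmetry fixes the form of $g$ up to a constant:
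\begin{align*}
g&=\mu|A|^2+\beta_3\,{\rm Re}\,A^3+O(|A|^4) &&(N=3),\\
g&=\mu|A|^2+\beta_N|A|^4+O(|A|^5) &&(N=4,5,6).
\end{align*}
Here $\mu$ turns negative as $L$ crosses the threshold. At the threshold we find (see Supplemental Material)
\begin{equation}
\begin{aligned}
\beta_3&=-\tfrac83t^2(1+2t), &\beta_4&=\tfrac1{16}c(2-c),\\
\beta_5&=2c(4-5c), &\beta_6&=\tfrac1{64}c(19-c).
\end{aligned}
\label{beta}
\end{equation}

Let $N\ge4$. If $\beta_N>0$ and $\mu<0$ is small, $g$ attains a minimum at $|A|^2\simeq-\mu/2\beta_N$. If $\beta_N<0$, every small nonzero critical point has radial second derivative $8\beta_N|A|^2+O(|A|^3)<0$.

For $N=3$, write $A=Re^{i\phi}$. Small nonzero critical points occur for both signs of $\mu$ and have $\sin3\phi=O(R)$. There $g_{RR}\simeq3\beta_3R\cos3\phi$ and $g_{\phi\phi}\simeq-9\beta_3R^3\cos3\phi$ have opposite signs, so these points are saddles. This proves our first result.

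{\bf Result 1.} {\it Energetically stable states of lower symmetry branch off the square for $c<2$, the pentagon for $c<4/5$, and the hexagon for $c<19$. Above these values none does. The bifurcation of the triangle is transcritical, and sheds only saddles, for every $c$.}

The last statement corrects the pitchfork picture of Ref.~\cite{Navarro} for $N=3$. At $c=0.1$, the behavior of the triangle and square was found in Ref.~\cite{Zampetaki}.

To go beyond polygons we need a test that applies to any configuration. Let $Q(u)$ be the quadratic Taylor term of $E+\omega L$ in a displacement $u$. Since $W$ is locally the real part of a holomorphic function, its contribution changes sign under $u\to iu$. This property underlies Roberts' stability theory for the untrapped problem~\cite{Roberts}. Here it yields
\[
Q(u)+Q(iu)=2\sum_jD_j|u_j|^2,\qquad D_j=\nu-2t_j-t_j^2 .
\]
If $\sum_j\bar z_ju_j=0$, both $u$ and $iu$ preserve $L$ to first order. Every energetically stable state therefore satisfies
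\begin{equation}
\sum_jD_j|u_j|^2\ge0\quad\text{whenever}\quad\sum_j\bar z_ju_j=0 .
\label{test}
\end{equation}

As a first use, suppose that two vortices share the largest radius, as they do in any rotationally symmetric state. Taking $u$ supported on these two shows that the smallest $D_j$ is nonnegative. By Eq.~(\ref{sums}), $\sum_js_jD_j=c\binom N2-\sum_jt_j^2$, so $\sum_jt_j^2\le c\binom N2$. Since $t_j^2$ is convex in $s_j$, it follows that
\[
L\le N\Big/\Big(1+\sqrt{2/(cn)}\Big).
\]
Beyond this value {\it every} rotationally symmetric state is energetically unstable, whatever its structure.

We now turn to strongly asymmetric states, with $N\ge3$. Label the vortices so that $s_0\ge s_1\ge\cdots$, and call $z_1,\dots,z_n$ the cluster. Define
\[
I=s_1+\dots+s_n,\qquad \lambda=I/s_0 ,
\]
so that the outermost vortex carries the fraction $1/(1+\lambda)$ of $L$. Let $W_n^*$ be the minimum of $W$ for $n$ vortices with $\sum|z_j|^2=1$. We call its minimizers planar ground states. Our principal result is the following dichotomy.

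{\bf Result 2.} {\it (a) If $\gamma<1$, then as $L\to1^-$ all ground states satisfy
\begin{equation}
1-s_0\sim\frac{1-L}{1-\gamma},\qquad \lambda\sim\frac{\gamma(1-L)}{1-\gamma},
\label{asym}
\end{equation}
and the rescaled cluster approaches the set of planar ground states.

(b) If $\gamma\ge1$, every energetically stable state, at any $L$, has $\lambda>\lambda_0$, where $\lambda_0>0$ is an absolute constant. For $N\ge5$ one may take $\lambda_0=1/9$, so that every vortex carries less than 90\% of $L$.}

To prove (a), let $\widehat W\ge W_n^*$ be the value of $W$ on the cluster rescaled to $I=1$. Put $I=(1-L)x$, so that $1-s_0=(1-L)(1+x)$. Then, exactly,
\[
E=(1-\gamma)\ln(1-L)+h(x)+c\widehat W+\mathcal R,
\]
where $h(x)=\ln(1+x)-\gamma\ln x$ and
\[
\mathcal R=\sum_{j\ge1}\left[\ln(1-s_j)-c\ln|z_0-z_j|^2\right].
\]
We have $\mathcal R\ge-n(1+c)\ln2$, because $s_j\le1/2$ and $|z_0-z_j|^2\le2$. Also $\mathcal R\to0$ when $L\to1$ and $I\to0$.

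For $0<\gamma<1$, the function $h$ diverges at $0$ and $\infty$, and has a unique minimum at $x_*=\gamma/(1-\gamma)$. Comparison with a planar ground state scaled to $x=x_*$ shows that ground states obey
\[
h(x)+c\widehat W+\mathcal R\le h(x_*)+cW_n^*+o(1).
\]
Hence $x$ stays bounded, so $I\to0$ and $\mathcal R\to0$. The inequality then forces $x\to x_*$ and $\widehat W\to W_n^*$, which is (a).

The mechanism is a competition of logarithms. The outer vortex gains energy by approaching the edge, but conservation of $L$ compresses the cluster, at a cost $\gamma$ times as large.

Part (b) must exclude local minima as well. Write $s=s_0$, $t=t_0$ and $w_j=z_j/z_0$, so that $\lambda=\sum|w_j|^2$. Sums involving $w_j$ run over the cluster. In Eq.~(\ref{test}) take $u_0=\lambda z_0$ and $u_j=-z_j$ for $j\ge1$. Since $D_j\le\nu$, we obtain
\begin{equation}
\lambda t(t+2)\le(1+\lambda)\nu .
\label{S0}
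\end{equation}

Suppose now that $\lambda\le1/9$, so that $|w_j|\le1/3$. Equation~(\ref{RE}) for $j=0$ reads
\[
(\nu-t)s=c(n+\delta),\qquad \delta=\sum\frac{w_j}{1-w_j}.
\]
Thus $\delta$ is real, and $n+\delta=\sum{\rm Re}\,(1-w_j)^{-1}>0$. Set $\nu=t(1+y)$, so that $y=c(n+\delta)/(st)>0$. Equation~(\ref{S0}) and the two identities (\ref{sums}) now give
\begin{align}
\lambda t&\le1-\lambda+(1+\lambda)y,\label{S}\\
\gamma-c\delta&=\sum_{j\ge1}(\nu-t_j)s_j\le\lambda st(1+y),\label{V}\\
\sum w_j&=-\frac y{1+y}+\frac1\nu\sum t_jw_j .\label{M}
\end{align}
We have $t_j\le\frac98s|w_j|^2$, $s/\nu\le1/(1+t)$, and $\delta=\sum w_j+\sum w_j^2/(1-w_j)$. Equation~(\ref{M}) therefore implies
\begin{equation}
\delta\le\frac32\lambda+\frac{3\lambda}{8(1+t)}<\frac29 .
\label{delta}
\end{equation}
Dividing $c(n+\delta)=sty$ by Eq.~(\ref{V}) gives
\begin{equation}
\frac y{1+y}\le\lambda\rho,\qquad \rho=\frac{n+\delta}{\binom n2-\delta}.
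\label{y}
\end{equation}

Let $n\ge4$ and $\gamma\ge1$. Then $\rho<3/4$, $1+y\le12/11$, and $\gamma-c\delta=\gamma[1-\delta/\binom n2]\ge26/27$. Equation~(\ref{V}) thus gives $t>7$. With this information, Eqs.~(\ref{delta}), (\ref{y}) and (\ref{S}) yield in turn
\begin{gather*}
\delta<1.56\lambda,\qquad \rho<0.72,\\
y<0.79\lambda,\qquad \lambda t<1-0.12\lambda .
\end{gather*}
The last bound implies $s<1/(1+\lambda)$. Inserting these bounds in Eq.~(\ref{V}),
\[
1-0.26\lambda<\frac{(1-0.12\lambda)(1+0.79\lambda)}{1+\lambda}<1-0.29\lambda ,
\]
which is a contradiction. This proves (b) for $N\ge5$. The cases $N=3,4$ need one more variation, a rotation of the cluster, and are treated in the Supplemental Material.

The second identity in (\ref{sums}) also gives $\nu\le t+c\binom N2/L$ for any rotating state. By Eq.~(\ref{S0}), energetically stable states with $s_0\to1$ must then have $\lambda\to0$. Hence, for given $N$ and $c$, {\it energetically stable states come arbitrarily close to the edge of the cloud if and only if $\gamma<1$.}

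Detached states do not disappear for $\gamma>1$, and they can still be spectrally stable. Call a planar cluster {\it nondegenerate} if it is a local minimum of $W$ at fixed $\sum|z_j|^2$ whose Hessian is degenerate only along rotations. For $n\le6$ the polygon is such a cluster, by Eq.~(\ref{E2}) with $t=0$.

For $n=7,8,9$ we may take a ring of $k=n-1$ vortices around a central one. Such a ring is linearly stable if the relative strength of the central vortex lies strictly between $(k^2-8k+8)/16$ and $(k-1)^2/4$~\cite{CS}. For planar vortices of one sign, linear stability is equivalent to being a nondegenerate minimum~\cite{Roberts}.

{\bf Result 3.} {\it Let $\gamma>1$, and suppose that a nondegenerate planar cluster of $N-1$ vortices exists, as it does for $N\le10$. Then for all sufficiently small $L-1>0$ there is a spectrally stable rotating state with $\lambda=O(L-1)$.}

To see this, put $L=1+\epsilon^2$ and $\xi_j=z_je^{-i\arg z_0}/\epsilon$ for $j\ge1$. Up to a constant factor, these are canonical coordinates for the motion at fixed $L$ modulo rotations. With $J=\sum|\xi_j|^2$ we have $1-s_0=\epsilon^2(J-1)$. Apart from a constant,
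\[
E=\ln(J-1)-\gamma\ln J+c\widehat W(\xi)+O(\epsilon),
\]
with a remainder that is smooth in $(\epsilon,\xi)$.

At $\epsilon=0$ there is a circle of critical points $e^{i\phi}\xi_*$, where $\xi_*$ is the nondegenerate cluster scaled to $J=\gamma/(\gamma-1)$. The second derivative in $J$ is $\gamma(1-\gamma)/J^2<0$. The Hessian is block diagonal with respect to $\mathbb C\xi_*$ and its orthogonal complement, and is positive definite on the latter.

For small $\epsilon$, the implicit function theorem solves the equations transverse to the circle, leaving a periodic function of $\phi$. Choose $\phi$ at its {\it maximum}. This gives a critical point of $E$. Its Hessian has exactly $2n-2$ positive eigenvalues, since the Schur complement in the $\phi$ direction is nonpositive.

At $\epsilon=0$ the linearized flow has a double zero eigenvalue and $2n-2$ nonzero imaginary ones. For small $\epsilon$ these two groups remain separated, and their invariant subspaces are orthogonal with respect to the Hessian. On the larger subspace the Hessian stays positive definite. It is therefore negative semidefinite on the smaller one. Neither subspace can contain a growing mode, which proves Result 3.

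Physically, the cluster rests at an energy maximum with respect to its orientation, but the inertia of that orientation is negative. In particular, Results 2(a) and 3 give spectrally stable detached states for every $3\le N\le10$ and every $c$ with $\gamma\ne1$.

Finally, we ask at which $L$ the detachment takes place. This has an exact answer when $N\to\infty$ with $\gamma$ fixed. The interaction of one vortex with the cluster is then negligible, and the energy of a state with $s_0=\sigma$ reduces to
\begin{equation}
f(\sigma)=\ln(1-\sigma)+\sigma-\gamma\ln(L-\sigma),\quad 0\le\sigma<L<1 .
\label{f}
\end{equation}
The sign of $f'$ is that of $\sigma^2-(L+\gamma)\sigma+\gamma$. Thus $f$ is increasing unless $\gamma<1$ and $L>L_1\equiv2\sqrt\gamma-\gamma$. In that case it has a local maximum at $\sigma_-$ and a local minimum at $\sigma_+$, where
\[
\sigma_\pm=\tfrac12\Big[L+\gamma\pm\sqrt{(L+\gamma)^2-4\gamma}\Big].
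\]
The difference $f(\sigma_+)-f(0)$ is positive at $L_1$ and tends to $-\infty$ as $L\to1$. Its $L$-derivative is $\gamma/L-\gamma/(L-\sigma_+)<0$. It therefore has a unique zero $L_*\in(L_1,1)$. The Supplemental Material justifies this reduction and proves the following.

{\bf Result 4.} {\it Let $N\to\infty$ with $\gamma>0$ and $0<L<1$ fixed. There are energetically stable states with $s_0\to0$. If $\gamma<1$ and $L>L_1$, there are also energetically stable states with $s_0\to\sigma_+$ and $s_1\to0$. The ground states have $s_0\to\sigma_+$ if $\gamma<1$ and $L>L_*$. They have $s_0\to0$ if $\gamma\ge1$ or $L<L_*$.}

The transition is thus of first order, with bistability for $L_1<L<1$. It resembles the condensation of a conserved mass onto one site in transport models~\cite{MEZ}.

{\it Experimental Implications.}
We report no new data, but the results apply directly to the value $c\simeq0.1$ of Ref.~\cite{Navarro}. For $c=0.1$ one has $\gamma=0.1$, $0.3$, $0.6$ and $1$ at $N=3$, $4$, $5$ and $6$.

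The detached ground states computed in Ref.~\cite{Zampetaki} for $N\le5$ thus exhaust the cases in which complete detachment is energetically stable. For $N\ge6$, no energy minimum has a vortex carrying 90\% of $L$. Milder asymmetry remains possible, since the hexagon bifurcates supercritically. For $7\le N\le10$, spectrally stable detached states exist just above $L=1$.

Both $L$ and $\lambda$ can be read from the vortex positions in a single image. The particle model is least reliable near the edge of the cloud, however, so the limits in Results 2 and 3 indicate trends rather than quantitative predictions there.

{\it Conclusions.}
We have extended the symmetry breaking of co-rotating vortices from $N\le4$ to every $N$, and found the exact coupling $c=2/[(N-1)(N-2)]$ at which complete detachment ceases to be energetically stable. We have also classified the polygon bifurcations, apart from three borderline couplings, and obtained the many-vortex phase diagram.

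Several questions remain. Result 3 gives spectral stability only, and for $N>10$ it assumes a nondegenerate planar cluster. It would also be interesting to learn how the threshold is modified in the full Gross-Pitaevskii equation, and by the bending of vortex lines in three dimensions.

\bigskip
\centerline{\bf SUPPLEMENTAL MATERIAL:}
\medskip

{\it The coefficients in Eq.~(\ref{beta}).}
For $N=2k$, symmetry confines the reduced problem to two staggered regular $k$-gons with squared radii $s(1\pm A)$. For radii $r_1$ and $r_2$, the product of the distances between the two polygons is $(r_1^k+r_2^k)^k$. Hence, up to a constant,
\begin{align*}
2g={}&\ln(1-t^2A^2)-\tfrac12c(k-1)\ln(1-A^2)\\
&-2c\ln\left[(1+A)^{k/2}+(1-A)^{k/2}\right].
\end{align*}
For $k=2$ and $k=3$, respectively, this expands as
\begin{align*}
2g&=\left(\tfrac c2-t^2\right)A^2+\left(\tfrac c4-\tfrac{t^4}2\right)A^4+\cdots,\\
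2g&=\left(\tfrac c4-t^2\right)A^2+\left(\tfrac{19c}{32}-\tfrac{t^4}2\right)A^4+\cdots,
\end{align*}
which gives $\beta_4$ and $\beta_6$. As a check, $k=1$ gives $c(3-c)/64$, recovering the value $c=3$ found for two vortices in Ref.~\cite{Navarro}.

For odd $N$ let $\eta_j=e^{2\pi ij/N}$. We parametrize the states at fixed $L$, modulo rotations, by
\[
z_j=\sqrt s\,\eta_j\frac{1+u(\eta_j)}{\sqrt{1+q}},\qquad u(\eta)=\!\!\sum_{0<|m|<N/2}\!\!u_m\eta^m,
\]
where $q=\sum|u_m|^2$. Let $x=|1+u|^2/(1+q)-1$, and let $\langle\cdot\rangle$ denote the average over $j$, so that $\langle x\rangle=0$. Up to a constant,
\[
\frac EN=\langle\ln(1-tx)\rangle+\frac{cn}2\ln(1+q)-\frac{2c}N\,{\rm Re}\ln\Pi,
\]
with
\[
\Pi=\prod_{j<k}\left[1+\frac{\eta_ju(\eta_j)-\eta_ku(\eta_k)}{\eta_j-\eta_k}\right].
\]

For $N=3$ we have $\Pi=1-u_1^3$. The critical mode is $u=U\equiv A\eta+\bar A\eta^{-1}$, and the other modes do not affect $g$ at cubic order. Here $x=2U+U^2-2|A|^2+O(|A|^3)$ and $\langle U^3\rangle=2\,{\rm Re}\,A^3$. The cubic term of $g$ is therefore
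\[
\left(-4t^2-\tfrac{16}3t^3+\tfrac23c\right){\rm Re}\,A^3 .
\]
Setting $c=2t^2$ gives $\beta_3$.

For $N=5$, write each pair $\eta_j,\eta_k$ as $\eta e^{\pm i\alpha}$, with $\eta^5=1$ and $\alpha=2\pi/5$ or $4\pi/5$. The corresponding factor of $\Pi$ is
\[
1+pu_1\eta-pu_2\eta^2-u_{-2}\eta^3,\qquad p=2\cos\alpha .
\]
The two values of $p$ solve $p^2+p=1$, so their first three power sums are $-1$, $3$ and $-4$.

Put $u_2=A+B$, $\bar u_{-2}=A-B$, $u_1=C+F$ and $\bar u_{-1}=C-F$. The critical amplitude is $A$. Since $A^2$ drives only the modes $m=\pm1$, we have $C,F=O(|A|^2)$ and $B=O(|A|^3)$. Thus $B$ does not contribute at fourth order, and to that order
\[
\tfrac15\ln\Pi=u_2u_{-2}-4u_1u_2^2-\tfrac92u_2^2u_{-2}^2 .
\]
With $U=A\eta^2+\bar A\eta^{-2}$, $V=C\eta+\bar C\eta^{-1}$ and $a=|A|^2$,
\[
x=2U+(U^2-2a+2V)+(2UV-4aU)+\cdots.
\]
Writing $b={\rm Re}(A^2C)$, we find to fourth order
\begin{gather*}
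\langle x^2\rangle=8a-30a^2+24b+8|C|^2,\\
\langle x^3\rangle=24a^2+48b,\qquad\langle x^4\rangle=96a^2 .
\end{gather*}
At $c=2t^2$ the terms linear in $a$ cancel, leaving
\begin{align*}
\frac E{5t^2}={}&(25-8t-24t^2)a^2+4|C|^2+4(1-4t)b\\
&+8|F|^2+16\,{\rm Re}(A^2F).
\end{align*}
Minimizing over $C$ and $F$ subtracts $(1-4t)^2a^2$ and $8a^2$. Hence $\beta_5=t^2(16-40t^2)=2c(4-5c)$.

\medskip
{\it Result 2(b) for $N=3$ and $N=4$.}
Suppose that there is a sequence of energetically stable states with $\gamma\ge1$ and $\lambda\to0$, where $c$ may vary along the sequence. Equations~(\ref{S})--(\ref{y}) hold for $n=2,3$ as well.

By Eqs.~(\ref{delta}) and (\ref{y}), $y=O(\lambda)$. Equation~(\ref{M}) then gives $\delta=O(\lambda)$. Together with $\gamma\ge1$, Eqs.~(\ref{S}) and (\ref{V}) force
\[
\gamma=1+O(\lambda),\qquad \lambda t=1+O(\lambda).
\]
Consequently, with errors $O(\lambda^2)$,
\[
s=1-\lambda,\qquad y=cn\lambda,\qquad \sum w_j=-cn\lambda .
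\]
With $P=\sum w_j^2$ it follows that $\delta=-cn\lambda+{\rm Re}\,P+O(\lambda^{3/2})$. Substituting Eq.~(\ref{S}) into Eq.~(\ref{V}) now gives
\begin{equation}
\gamma\le1-(2-2cn+c^2n)\lambda+c\,{\rm Re}\,P+O(\lambda^{3/2}).
\label{small}
\end{equation}

To control $P$, take $z_0>0$ and write $z_j=Z+\zeta_j$ for $j\ge1$, where $Z=O(\lambda)$ is the centroid of the cluster. The rotation $\zeta_j\to e^{i\phi}\zeta_j$ preserves $L$ exactly, and also the interactions within the cluster. It changes the trap terms by $O(\lambda^{3/2})$. Expanding the interaction with $z_0$ and using $\sum\zeta_j=0$, we obtain
\[
E(\phi)={\rm const}+c\,{\rm Re}\,(Pe^{2i\phi})+O(\lambda^{3/2}),
\]
and the same error bound holds for the first two $\phi$-derivatives. The conditions $E'(0)=0$ and $E''(0)\ge0$ then imply ${\rm Re}\,P=-|P|+O(\lambda^{3/2})$.

For $n=3$ we have $c=1/3+O(\lambda)$, and Eq.~(\ref{small}) gives $\gamma\le1-\lambda/3+O(\lambda^{3/2})$. For $n=2$ we have $c=1+O(\lambda)$ and $\zeta_2=-\zeta_1$, so that $|P|=\lambda+O(\lambda^2)$. Equation~(\ref{small}) then gives $\gamma\le1-\lambda+O(\lambda^{3/2})$. Both bounds contradict $\gamma\ge1$.

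\medskip
{\it Proof of Result 4.}
Let $\psi(\sigma)=-\ln(1-\sigma)-\sigma\ge0$, and define
\[
\mathcal E=E+L-cW_N^*=-\sum_j\psi(s_j)+c(W-W_N^*).
\]
We use two elementary bounds on $W$ for $L\le1$.

First, remove the $k$ outermost vortices. Since $|z_i-z_j|^2\le2$,
\begin{equation}
W\ge W_{N-k}^*-\binom{N-k}2\ln\Big(L-\sum_{j<k}s_j\Big)-kN\ln2 .
\label{low}
\end{equation}

Second, scale a planar ground state of $n$ vortices to angular momentum $L-\sigma$, and add a vortex on the circle $|z|^2=\sigma$. The average of $\ln|z-z_j|^2$ over this circle is at least $\ln\sigma$. For some position of the added vortex, therefore,
\begin{equation}
W\le W_n^*-\binom n2\ln(L-\sigma)-n\ln\sigma .
\label{up}
\end{equation}

Taking $L=1$, with $k=1$ and $\sigma=1/N$, shows that $W_N^*-W_{N-1}^*=O(N\ln N)$. Since $c=O(N^{-2})$, we have $c(W_N^*-W_{N-k}^*)\to0$ for each fixed $k$. In particular, the trial states of Eq.~(\ref{up}) satisfy $\limsup\mathcal E\le f(\sigma)$ for $0<\sigma<L<1$.

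Now consider any sequence of configurations. Pass to a subsequence along which $s_j\to\sigma_j$ for each $j$, and put $\Sigma=\sum_j\sigma_j\le L$. Letting $N\to\infty$ and then $k\to\infty$ in Eq.~(\ref{low}) gives
\begin{equation}
\liminf c(W-W_N^*)\ge-\gamma\ln(L-\Sigma).
\label{Wlim}
\end{equation}
Because $s_j\le1/(j+1)$, dominated convergence gives $\sum\psi(s_j)\to\sum\psi(\sigma_j)$. Hence
\begin{equation}
\liminf\mathcal E\ge f(\Sigma)+\Big[\psi(\Sigma)-\sum_j\psi(\sigma_j)\Big].
\label{liminf}
\end{equation}
The function $\psi(\sigma)/\sigma$ increases strictly from zero. The bracket is therefore nonnegative, and vanishes only if $\sigma_1=0$.

For planar ground states of $N$ vortices scaled to $L$, the left side of Eq.~(\ref{Wlim}) equals $-\gamma\ln L$. These trial states thus have $\Sigma=0$ and $\mathcal E\to f(0)$. We can now minimize $E$ over three regions.

(i) With no restriction, the trial states and Eq.~(\ref{liminf}) show that $\sigma_1=0$ and that $\sigma_0$ minimizes $f$. This is the claim about ground states.

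(ii) For $\gamma<1$ and $L>L_1$, minimize over $s_0\ge\sigma_-$. Then $\Sigma\ge\sigma_-$, and on this range $f$ has its unique minimum at $\sigma_+$. Comparison with the trial state at $\sigma_+$ forces $s_0\to\sigma_+$ and $s_1\to0$. For large $N$ the minimizer is interior to the region, and so is energetically stable.

(iii) Minimize over $s_0\le\sigma_c$, where $\sigma_c>0$ is so small that $\psi(\sigma_c)/\sigma_c<\gamma/L$. Equation~(\ref{Wlim}) gives
\[
\liminf\mathcal E\ge f(0)+\left[\frac\gamma L-\frac{\psi(\sigma_c)}{\sigma_c}\right]\Sigma .
\]
Comparison with the scaled planar ground state forces $\Sigma=0$. The minimizer is again interior, which completes the proof.

The argument is unchanged if $L$ depends on $N$ and converges in $(0,1)$. For $\gamma<1$ and large $N$, every ground state with $L$ near $L_*$ therefore has $s_0$ close to either $0$ or $\sigma_+$. The jump is thus already present at finite, large $N$.

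\begin{thebibliography}{99}

\bibitem{Fetter}
A.L. Fetter, Rev. Mod. Phys. {\bf 81}, 647 (2009).

\bibitem{Freilich}
D.V. Freilich {\it et al.}, Science {\bf 329}, 1182 (2010).

\bibitem{Middelkamp}
S. Middelkamp {\it et al.}, Phys. Rev. A {\bf 84}, 011605(R) (2011).

\bibitem{Navarro}
R. Navarro, R. Carretero-Gonz\'alez, P.J. Torres, P.G. Kevrekidis, D.J. Frantzeskakis, M.W. Ray, E. Altunta\c{s}, and D.S. Hall, Phys. Rev. Lett. {\bf 110}, 225301 (2013); arXiv:1302.6612.

\bibitem{Murray}
A.V. Murray, A.J. Groszek, P. Kuopanportti, and T. Simula, Phys. Rev. A {\bf 93}, 033649 (2016).

\bibitem{KP}
P.G. Kevrekidis and D.E. Pelinovsky, Proc. R. Soc. A {\bf 473}, 20170602 (2017); arXiv:1708.03683.

\bibitem{KKC}
T. Kolokolnikov, P.G. Kevrekidis, and R. Carretero-Gonz\'alez, Proc. R. Soc. A {\bf 470}, 20140048 (2014); arXiv:1401.4138.

\bibitem{KA}
A.A. Kilin and E.M. Artemova, Izv. Inst. Mat. Inform. Udmurt. Gos. Univ. {\bf 56}, 20 (2020); E.M. Artemova and A.A. Kilin, Phys. Fluids {\bf 33}, 127105 (2021).

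\bibitem{Zampetaki}
A.V. Zampetaki, R. Carretero-Gonz\'alez, P.G. Kevrekidis, F.K. Diakonos, and D.J. Frantzeskakis, Phys. Rev. E {\bf 88}, 042914 (2013); arXiv:1307.4153.

\bibitem{MT}
J. Montaldi and T. Tokieda, {\it Deformation of geometry and bifurcation of vortex rings}, arXiv:1210.5662.

\bibitem{Roberts}
G.E. Roberts, SIAM J. Appl. Dyn. Syst. {\bf 12}, 1114 (2013); arXiv:1301.6194.

\bibitem{CS}
H.E. Cabral and D.S. Schmidt, SIAM J. Math. Anal. {\bf 31}, 231 (2000).

\bibitem{MEZ}
S.N. Majumdar, M.R. Evans, and R.K.P. Zia, Phys. Rev. Lett. {\bf 94}, 180601 (2005).

\end{thebibliography}
\end{document}
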